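\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\ord{\mathcal{O}}
\newcommand\paths{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Ehrhart positivity for marked order polytopes on strips and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We call a finite convex subposet of a quotient of $\Z^2$ by order automorphisms a flat shape. Skew, shifted skew and cylindric skew shapes are examples. We prove that all marked order polytopes on flat shapes are Ehrhart positive in the multivariate sense, which extends a theorem of Jochemko-Menon on skew shapes. The main step is a positive integral formula for the linear term of the order polynomial. It proves the conjectures of Ferroni-Morales-Panova on shifted and on cylindric skew shapes. We also show that Ehrhart positivity fails in $\Z^3$, and we disprove the conjecture of Ferroni-Morales-Panova on posets of width two.
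\end{abstract}

\maketitle

\section{Introduction and Results}

Many counting problems for plane partitions ask for the number of order preserving maps from a finite poset $Q$ to the chain $[t]=\{1,\ldots,t\}$. This number is a polynomial $\Omega_Q(t)$, the order polynomial of $Q$. By a result of Stanley~\cite{Stanley}, $\Omega_Q(n+1)$ counts the lattice points in the $n$-th dilate of the order polytope $\ord_Q\subseteq[0,1]^Q$, so it is the Ehrhart polynomial of $\ord_Q$. A lattice polytope is Ehrhart positive if no coefficient of its Ehrhart polynomial is negative. Order polytopes need not have this property~\cite{LT}, but $\ord_Q$ has it whenever the coefficients of $\Omega_Q(t)$ are nonnegative.

Ferroni-Morales-Panova~\cite{FMP} proved that the order polynomial of every skew shape has nonnegative coefficients, and they proposed three further classes.

\begin{conj}[{\cite[Conjecture 1.5]{FMP}}]\label{conj:FMP}
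The coefficients of $\Omega_Q(t)$ are nonnegative if $Q$ is
\textup{(i)} a poset of width two,
\textup{(ii)} the cell poset of a cylindric skew shape, or
\textup{(iii)} the cell poset of a shifted skew shape.
\end{conj}

Part (ii) was proved in~\cite{FMP} for circular fences. Very recently, Marberg-Morales-Yu~\cite{MMY} proved part (iii) for straight shifted shapes.

Marked order polytopes~\cite{ABS} lead to a multivariate form of the positivity question. Let $P$ be a finite poset, let $A\subseteq P$ contain all minimal and maximal elements of $P$, and let $\lambda\colon A\to\Z$ be order preserving. The marked order polytope $\ord_{P,A}(\lambda)\subset\R^P$ consists of the order preserving maps $P\to\R$ that restrict to $\lambda$. The number $\Omega_{P,A}(\lambda)$ of its lattice points is piecewise polynomial in $\lambda$~\cite{JS}. We call the pair $(P,A)$ \emph{positive} if for each linear extension $a_0,\ldots,a_r$ of $A$ there is a polynomial $f$ with nonnegative coefficients such that
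\[
\Omega_{P,A}(\lambda)\ =\ f(t_1,\ldots,t_r)\qquad\text{whenever all } t_i=\lambda(a_i)-\lambda(a_{i-1})\text{ are nonnegative.}
\]
Replacing $\lambda$ by $n\lambda$ shows that every $\ord_{P,A}(\lambda)$ is then Ehrhart positive. Jochemko-Menon gave the following criterion.

\begin{thm}[{\cite[Theorem 1.3]{JM}}]\label{thm:JM}
Suppose that $P$ lies in a family of posets that is closed under passing to ideals and filters and whose order polynomials all have nonnegative linear term. Then $(P,A)$ is positive.
\end{thm}

They applied it to skew shapes. For skew Gelfand-Tsetlin polytopes they needed a separate argument, since the hypothesis was not known for the underlying posets.

In this paper we establish the hypothesis for all quotients of the plane. Give $\Z^2$ the product order, and let $\Gamma$ be a group of order automorphisms whose orbits are antichains. The orbits form a poset $\Z^2/\Gamma$, in which $\Gamma p\preceq\Gamma q$ if $p\preceq\gamma q$ for some $\gamma\in\Gamma$. A \emph{flat shape} is a poset isomorphic to a finite convex subposet of some $\Z^2/\Gamma$. Here a subposet is convex if it contains every element that lies between two of its elements.

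There are four kinds of quotients. The plane itself gives skew shapes, a half-plane gives shifted skew shapes, and a cylinder gives the cylindric skew shapes of Gessel-Krattenthaler~\cite{GK}. A strip gives shapes that are shifted on both sides, as in~\cite{HX}; these include the posets of skew Gelfand-Tsetlin patterns. Our main result is the following.

\begin{thm}\label{thm:marked}
Let $P$ be a finite poset and let $A\subseteq P$ contain its minimal and maximal elements. Suppose that every connected convex subposet of $P$ disjoint from $A$ is a flat shape, which is the case if $P$ or $P\setminus A$ is a flat shape. Then $(P,A)$ is positive. In particular, $\ord_{P,A}(\lambda)$ is Ehrhart positive for every order preserving $\lambda\colon A\to\Z$.
\end{thm}

It rests on a statement about order polynomials, which contains parts (ii) and (iii) of Conjecture~\ref{conj:FMP}.

\begin{thm}\label{thm:flat}
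The order polynomial of every flat shape has nonnegative coefficients.
\end{thm}

The restriction to two dimensions is necessary, even for Ehrhart positivity in the usual sense.

\begin{thm}\label{thm:three}
There is a finite convex subposet of $\Z^3$ whose order polytope is not Ehrhart positive.
\end{thm}

Finally, part (i) of Conjecture~\ref{conj:FMP} is false. All three parts are thus decided.

\begin{thm}\label{thm:width}
There is a poset of width two with $51$ elements whose order polynomial has a negative linear term.
\end{thm}

The reduction of Theorem~\ref{thm:flat} to the linear term goes back to~\cite{SWZ,FMP}. To compute that term, we join the identity to the zeta function of the lattice of ideals by a family $T(x)$ and show that its logarithmic derivative is nonnegative. For ordinary skew shapes, Til\`epe~\cite{Tilepe} computed such a derivative in his proof of a conjecture of Kahane~\cite{Kahane}. He used the column weights of dual stable Grothendieck polynomials~\cite{LP}, and we use the same weights on the cylinder. Our weights on the strip are modelled on the deformations in~\cite{Yeliussizov} and on the shifted versions in~\cite{LM}. The new difficulty is that a shape can wind around the cylinder or meet the walls of the strip. We handle it with a random walk that spirals around the cylinder and bounces between the walls.

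\section{Proof of Theorem~\ref{thm:flat}}

\subsection{Shapes and paths}
We use the coordinates $d=j-i$ and $h=i+j$ for $(i,j)\in\Z^2$. The plane becomes
\[
\{(d,h)\in\Z^2\colon d\equiv h \bmod 2\},\qquad (d,h)\preceq(d',h')\iff |d'-d|\leq h'-h .
\]
The elements with a given value of $d$ form a chain, called a diagonal. For $N\geq2$, the \emph{strip} of width $N$ is the subposet $1\leq d\leq N$. For $|e|<N$ with $e\equiv N\bmod 2$, the \emph{cylinder} of period $(N,e)$ is the quotient by the translation $(d,h)\mapsto(d+N,h+e)$.

\begin{lem}\label{lem:quotients}
Every flat shape is isomorphic to a convex subposet of a strip or of a cylinder.
\end{lem}

\begin{proof}
The order automorphisms of the plane are the maps $(d,h)\mapsto(\pm d+a,h+b)$ with $a\equiv b\bmod 2$. Since orbits are antichains, each nontrivial translation in $\Gamma$ has $|b|<|a|$. Hence the translations in $\Gamma$ form a group of rank at most one. If there are no other elements, the quotient is the plane or a cylinder.

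Any other element squares to the translation by $(0,2b)$. So it has $b=0$ and is the reflection in a diagonal. In this case $\Gamma$ is generated by one or two such reflections, and folding identifies the quotient with a half-plane or a strip. Finally, a finite convex subposet of the plane or of a half-plane is a convex subposet of a sufficiently wide strip.
\end{proof}

Fix a strip or a cylinder. A \emph{path} is an integer valued function $\alpha$ on an interval of $\Z$ with $\alpha(d)\not\equiv d\bmod 2$ and $\alpha(d+1)-\alpha(d)=\pm1$. Its steps go up or down according to this sign. For the strip, let $\paths$ be the set of paths on $[N]$. For the cylinder, let $\paths$ be the set of paths on $\Z$ with $\alpha(d+N)=\alpha(d)+e$. We order paths pointwise.

The map $\alpha\mapsto\{(d,h)\colon h<\alpha(d)\}$ identifies $\paths$ with the poset of nonempty proper ideals. A finite convex subposet is a difference of two such ideals, so it has the form
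\[
\beta/\alpha\ =\ \{(d,h)\colon\alpha(d)<h<\beta(d)\}\qquad\text{with }\alpha\leq\beta\text{ in }\paths .
\]
Its ideals correspond to the interval $[\alpha,\beta]$ of $\paths$.

We work in the real incidence algebra of $\paths$, with product $(MM')(\alpha,\beta)=\sum_{\alpha\leq\nu\leq\beta}M(\alpha,\nu)M'(\nu,\beta)$. Intervals are finite, so all series below are finite in each entry. Let $\zeta(\alpha,\beta)=1$ for all $\alpha\leq\beta$. Order preserving maps to $[t]$ correspond to multichains of ideals, which gives
\begin{equation}\label{eq:exp}
\Omega_{\beta/\alpha}(t)\ =\ \zeta^t(\alpha,\beta)\ =\ \sum_{k\geq0}\frac{t^k}{k!}\,(\log\zeta)^k(\alpha,\beta).
\end{equation}
It is therefore enough to show that $\log\zeta$ has nonnegative entries.

\subsection{A logarithm and a random walk}
An order reversing involution $\alpha\mapsto\alpha^*$ of $\paths$ induces an anti-automorphism of the incidence algebra, given by $M^*(\alpha,\beta)=M(\beta^*,\alpha^*)$.

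\begin{lem}\label{lem:log}
Let $T(x)$ and $\Lambda(x)$, for $x_0\leq x\leq1$, be elements of the incidence algebra whose entries are smooth in $x$. Suppose that $T(x)$ has all diagonal entries equal to $1$, that $T(x_0)$ is the identity, and that $T(1)=\zeta$. If $T'=T\Lambda$, $T^*=T$ and $\Lambda^*=\Lambda$ on $(x_0,1)$, then $\log\zeta=\int_{x_0}^1\Lambda(x)\,dx$.
\end{lem}

\begin{proof}
Applying $*$ to $T'=T\Lambda$ gives $T'=\Lambda T$. Hence $TT'=T\Lambda T=T'T$, and so $(\log T)'=T^{-1}T'=\Lambda$.
\end{proof}

For the rest of this section let $0<x<1$ and $y=1-x$. Let $w>0$ and $0<\omega<1$ satisfy $w(1-\omega)=y$. For paths $\alpha\leq\nu$, we give the step from $d$ to $d+1$ the weight
\[
\tau_d(\alpha,\nu)\ =\
\begin{cases}
x&\text{if }\nu(d)>\alpha(d)\text{ and }\nu\text{ goes up},\\
w&\text{if }\nu(d)>\alpha(d)\text{ and }\nu\text{ goes down},\\
\omega&\text{if }\nu(d)=\alpha(d)\text{ and }\nu(d+1)>\alpha(d+1),\\
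1&\text{if }\nu(d)=\alpha(d)\text{ and }\nu(d+1)=\alpha(d+1).
\end{cases}
\]
The \emph{walk above $\alpha$} is a random path that is built from left to right and stays weakly above $\alpha$. It takes an allowed up step with probability $\tau_d$, and an allowed down step with probability $(1-\omega)\tau_d$.

These probabilities sum to one. Strictly above $\alpha$ they are $x$ and $y$. On $\alpha$, if $\alpha$ goes down, they are $\omega$ and $1-\omega$. On $\alpha$, if $\alpha$ goes up, only the up step is allowed and it has probability $1$. Thus, if $\nu\geq\alpha$ has $D$ down steps between $d_1$ and $d'$, the walk started at $(d_1,\nu(d_1))$ follows $\nu$ up to $d'$ with probability
\begin{equation}\label{eq:walk}
(1-\omega)^D\prod_{d=d_1}^{d'-1}\tau_d(\alpha,\nu).
\end{equation}

\subsection{Cylinders}
Take $w=1$ and $\omega=x$. For $\alpha\leq\beta$ in $\paths$ put
\[
T(\alpha,\beta)\ =\ \prod_{d=1}^N\tau_d(\alpha,\beta)\ =\ x^{c(\alpha,\beta)}.
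\]
Here $c(\alpha,\beta)$ is the number of $d\in[N]$ such that $\beta$ goes up from $d-1$ to $d$ and $\beta(d)>\alpha(d)$. Each path in $\paths$ has $(N+e)/2\geq1$ up steps per period, and $c(\alpha,\beta)$ is this number minus the number of up steps on which $\alpha$ and $\beta$ coincide. In particular $c(\alpha,\beta)=0$ only if $\alpha=\beta$. So $T$ is the identity at $x=0$ and equals $\zeta$ at $x=1$.

For any path $\nu$ on $\Z$ let $(\sigma\nu)(d)=\nu(d-N)+e$, so that $\paths$ is the set of fixed points of $\sigma$. We call $\nu$ a \emph{spiral} if $\sigma\nu\geq\nu$ and the set $\{d\colon\sigma\nu(d)>\nu(d)\}$ is a nonempty finite interval $[d_1,d_2]$.

A spiral agrees with some $\beta\in\paths$ for $d<d_1$ and with some $\gamma\in\paths$ for large $d$, and $\gamma\leq\nu\leq\beta$. We say that it leads from $\beta$ to $\gamma$. From $d_1-1$ to $d_1$ the path $\nu$ goes down and $\sigma\nu$ goes up, and from $d_2$ to $d_2+1$ the opposite happens. Hence between $d_1$ and $d_2$ the two paths have the same number $U$ of up steps and the same number $D$ of down steps.

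By telescoping,
\begin{equation}\label{eq:area}
\sum_{d'\leq d}(\sigma\nu-\nu)(d')\ =\sum_{d-N<d'\leq d}(\beta-\nu)(d') .
\end{equation}
This shows $d_2-d_1+1\leq|\beta/\gamma|$. So, up to the action of $\sigma$, only finitely many spirals lead from $\beta$ to $\gamma$. Define
\[
\Lambda(\gamma,\beta)\ =\ \sum_\nu x^Uy^D,
\]
where $\nu$ runs over these spirals, normalized by $d_1\in[N]$.

\begin{prop}\label{prop:cylinder}
On a cylinder, $\log\zeta=\int_0^1\Lambda\,dx$.
\end{prop}

\begin{proof}
Fix $\alpha\leq\beta$ in $\paths$. The entry $(T\Lambda)(\alpha,\beta)$ is a sum over the spirals $\nu$ from $\beta$ to some $\gamma\geq\alpha$. The last condition is equivalent to $\nu\geq\alpha$. For such a spiral, $\beta$ goes up from $d_1-1$ to $d_1$ and $\nu(d_1)=\beta(d_1)-2\geq\alpha(d_1)$. This leaves $c(\alpha,\beta)$ choices for $d_1$.

Fix one of them. Put $\nu=\beta$ to the left of $d_1$, and run the walk above $\alpha$ from $(d_1,\beta(d_1)-2)$. At each position $d$ the value $\sigma\nu(d)$ is already determined, and by parity the walk cannot cross $\sigma\nu$ without meeting it. Stop at the first meeting, say at $d_2+1$, and continue $\nu$ by the rule $\nu=\sigma\nu$. The right side of~\eqref{eq:area} is at most $2|\beta/\alpha|$, so the walk stops after at most $|\beta/\alpha|$ steps. The outcomes are exactly the spirals $\nu\geq\alpha$ from $\beta$ with the given $d_1$. By~\eqref{eq:walk}, their probabilities are
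\[
\Pr(\nu)\ =\ y^D\prod_{d=d_1}^{d_2}\tau_d(\alpha,\nu).
\]

Since $\tau_d(\alpha,\sigma\nu)=\tau_{d-N}(\alpha,\nu)$, telescoping in each residue class modulo $N$ gives
\[
\frac{T(\alpha,\gamma)}{T(\alpha,\beta)}\ =\ \prod_{d\in\Z}\frac{\tau_d(\alpha,\nu)}{\tau_d(\alpha,\sigma\nu)}\ =\ \prod_{d=d_1-1}^{d_2}\frac{\tau_d(\alpha,\nu)}{\tau_d(\alpha,\sigma\nu)} .
\]
The factor for $d=d_1-1$ is $1/x$. On $[d_1,d_2]$ we have $\sigma\nu>\alpha$, so the remaining denominators multiply to $x^U$. Therefore
\[
T(\alpha,\gamma)\,x^Uy^D\ =\ x^{-1}\,T(\alpha,\beta)\Pr(\nu).
\]
Summing over $\nu$ and then over $d_1$ yields $(T\Lambda)(\alpha,\beta)=c(\alpha,\beta)\,x^{-1}T(\alpha,\beta)=T'(\alpha,\beta)$.

Now let $\nu^*(d)=-\nu(-d)$. This involution reverses the order and sends up steps to up steps, so $T^*=T$. It also satisfies $\sigma(\nu^*)=(\sigma^{-1}\nu)^*$. Hence if $\nu$ is a spiral from $\beta$ to $\gamma$, then $(\sigma\nu)^*$ is a spiral from $\gamma^*$ to $\beta^*$ with the same $U$ and $D$. Thus $\Lambda^*=\Lambda$, and Lemma~\ref{lem:log} applies.
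\end{proof}

\subsection{Strips}
Now let $\frac12<x<1$ and put
\[
u=2x-1,\qquad w=x,\qquad \omega=u/x,\qquad \kappa=uy/x ,
\]
so that $1-\omega=y/x$. A \emph{run} of a pair $\alpha\leq\beta$ is a maximal interval of $[N]$ on which $\alpha<\beta$. Define
\begin{equation}\label{eq:Tstrip}
T(\alpha,\beta)\ =\prod_{\text{runs }J}u\,x^{|J|-1}\ =\ \omega^{[\alpha(1)<\beta(1)]}\cdot\prod_{d=1}^{N-1}\tau_d(\alpha,\beta)\cdot x^{[\alpha(N)<\beta(N)]},
\end{equation}
where a bracket is $1$ if the statement in it holds and $0$ otherwise. The first expression shows that $T$ is the identity at $x=\frac12$ and equals $\zeta$ at $x=1$.

A \emph{layer} is a pair $\nu\leq\beta$ with exactly one run $[d_1,d_2]$. For a layer let $m=d_2-d_1+1$ and
\[
\rho=\tfrac12\bigl(\beta(d_1)-\nu(d_2)+m-1\bigr),\qquad
\bar\rho=\tfrac12\bigl(\beta(d_2)-\nu(d_1)+m-1\bigr).
\]
These are the numbers of rows and of columns of $\beta/\nu$. Set
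\[
F(\nu,\beta)=x^{m-\rho}y^{\rho-1},\qquad \bar F(\nu,\beta)=x^{m-\bar\rho}y^{\bar\rho-1},
\]
and let $F$ and $\bar F$ vanish on all other pairs.

For an element $M$ of the incidence algebra, $M_L$ keeps the entries $(\alpha,\beta)$ with $\alpha(1)<\beta(1)$ and replaces all others by zero. Likewise, $M_R$ keeps those with $\alpha(N)<\beta(N)$, and $M_{LR}$ keeps those satisfying both conditions. Define
\begin{equation}\label{eq:Lambda}
\Lambda\ =\ F+\bar F+\kappa\,(F_L\bar F_L+\bar F_RF_R)+\kappa^2\,(F_L\bar F_{LR}F_R+\bar F_RF_{LR}\bar F_L)+\cdots .
\end{equation}
The coefficient of $\kappa^{s-1}$ is the sum of the two alternating products with $s$ factors. Adjacent factors $F\bar F$ both receive the subscript $L$, and adjacent factors $\bar FF$ both receive the subscript $R$. The entries of $\Lambda$ are Laurent polynomials in $x$, and they are nonnegative on $[\frac12,1]$.

\begin{lem}\label{lem:pass}
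Fix $\alpha\leq\beta$ and $d_1\in[N]$. For $\nu\in[\alpha,\beta]$ let $\epsilon(\nu)=[\alpha(N)<\nu(N)<\beta(N)]$. Then
\[
\sum_\nu x^{-\epsilon(\nu)}\,T(\alpha,\nu)\,F(\nu,\beta)\ =\ \theta(d_1)\,T(\alpha,\beta),
\]
where the sum is over the layers $(\nu,\beta)$ with $\nu\geq\alpha$ whose run begins at $d_1$, and
\[
\theta(d_1)=
\begin{cases}
1/u&\text{if a run of }(\alpha,\beta)\text{ begins at }d_1,\\
1/x&\text{if }d_1-1\text{ and }d_1\text{ lie in a run of }(\alpha,\beta)\text{ and }\beta\text{ goes up between them},\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
In the third case the sum is empty, so assume that one of the first two holds. Write $\beta(d_1)-\alpha(d_1)=2g$ and $\beta(d_1)-\nu(d_1)=2j$. If $d_1=1$, then $j$ can be any element of $[g]$. If $d_1>1$, then $j=1$, and in the first case also $g=1$.

Fix $j$, and run the walk above $\alpha$ from $(d_1,\beta(d_1)-2j)$ until it meets $\beta$ or reaches $d=N$. Completing the trajectory by $\beta$ on both sides, we obtain exactly the layers in the sum with this value of $j$. Let $\nu$ be one of them, with run $[d_1,d_2]$ and with $D$ down steps between $d_1$ and $d_2$. Then $\rho=j+D$, and so
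\[
F(\nu,\beta)=x^{m-1}(1-\omega)^{j-1+D}.
\]

We compare the second expression in~\eqref{eq:Tstrip} for $(\alpha,\nu)$ and for $(\alpha,\beta)$. Regard its first and last factors as having the indices $0$ and $N$. Only the factors with indices $d_1-1,\ldots,d_2$ can differ.
\begin{itemize}
\item For $(\alpha,\beta)$, the factors with indices $d_1,\ldots,d_2$ multiply to $x^m$.
\item For $(\alpha,\nu)$, they multiply to $x^{\epsilon(\nu)}(1-\omega)^{-D}\Pr(\nu)$. This follows from~\eqref{eq:walk}, since the last step of the walk goes up if $d_2<N$.
\item The factor with index $d_1-1$ for $(\alpha,\nu)$ is $\eta$ times the one for $(\alpha,\beta)$. Here $\eta=1/\omega$ if a run of $(\alpha,\beta)$ begins at $d_1$ and $j=g$, and $\eta=1$ otherwise.
\end{itemize}
Altogether,
\[
x^{-\epsilon(\nu)}\,T(\alpha,\nu)\,F(\nu,\beta)\ =\ \frac{\eta\,(1-\omega)^{j-1}}{x}\,T(\alpha,\beta)\Pr(\nu).
\]
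For fixed $j$ the probabilities sum to one. In the second case this gives the factor $1/x$. In the first case, summing over $j$ gives
\[
\frac1x\Bigl(\sum_{j=1}^{g-1}(1-\omega)^{j-1}+\frac{(1-\omega)^{g-1}}{\omega}\Bigr)\ =\ \frac1{x\omega}\ =\ \frac1u . \qedhere
\]
\end{proof}

\begin{prop}\label{prop:strip}
On a strip, $\log\zeta=\int_{1/2}^1\Lambda\,dx$.
\end{prop}

\begin{proof}
Put $X=T_L/u$ and $Y=T_R/u$, and note that $x^{-\epsilon}=1+\epsilon\,y/x$ for $\epsilon\in\{0,1\}$. The reflection $d\mapsto N+1-d$, with a vertical shift to restore parity, preserves $T$ and exchanges $F$ with $\bar F$ and $L$ with $R$. So Lemma~\ref{lem:pass} for $d_1=1$ and its mirror image read
\begin{equation}\label{eq:walls}
X\ =\ TF_L+\kappa\,YF_{LR},\qquad\qquad Y\ =\ T\bar F_R+\kappa\,X\bar F_{LR}.
\end{equation}

Next we add up Lemma~\ref{lem:pass} and its mirror image over all positions. On the right side, each end of a run $J$ of $(\alpha,\beta)$ contributes $1/u$. Each step of $\beta$ inside $J$ contributes $1/x$, through the lemma if it goes up and through the mirror image if it goes down. The total $2/u+(|J|-1)/x$ is the logarithmic derivative of $u\,x^{|J|-1}$. Hence
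\[
T'\ =\ T(F+\bar F)+\kappa\,X\bar F_L+\kappa\,YF_R .
\]
We substitute~\eqref{eq:walls} into this identity repeatedly. Since $F$ and $\bar F$ vanish on the diagonal, the process terminates in each entry and yields $T'=T\Lambda$.

Finally, let $\nu^*(d)=N+1-\nu(N+1-d)$. This order reversing involution preserves the lengths of runs and the numbers $\rho$ and $\bar\rho$. So $*$ fixes $T$, $F$ and $\bar F$, and it exchanges the subscripts $L$ and $R$. As it also reverses products, it permutes the terms of~\eqref{eq:Lambda}. Thus $\Lambda^*=\Lambda$, and Lemma~\ref{lem:log} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By Lemma~\ref{lem:quotients} we may work on a cylinder or a strip. The integrands in Propositions~\ref{prop:cylinder} and~\ref{prop:strip} are nonnegative, so $\log\zeta$ has nonnegative entries. The claim follows from~\eqref{eq:exp}.
\end{proof}

\begin{example}
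A connected skew shape that avoids both walls has $m=\rho+\bar\rho-1$, and only $F+\bar F$ contributes. Its linear term is $\int_0^1x^{\bar\rho-1}y^{\rho-1}dx$, in agreement with \cite[Proposition 4.1]{FMP}. For a shifted skew shape placed against the right wall, the integrand is $F+\bar F+\kappa\bar F_RF_R$. For the shifted shape $(3,2)$ it equals $y+\kappa(xy+2x^2y)=xy+4x^2y^2$, and the linear term is $3/20$.
\end{example}

\section{Proof of Theorem~\ref{thm:marked}}

We use the product formula of Jochemko-Menon~\cite[Proposition 2.1]{JM}, and include a proof that covers the case $t_i=0$ directly. Write ${\uparrow}a=\{p\in P\colon p\succeq a\}$. Recall that $\Omega_\emptyset=1$ and that $\Omega_Q(0)=0$ for $Q\neq\emptyset$.

\begin{prop}\label{prop:product}
Let $a_0,\ldots,a_r$ be a linear extension of $A$, and suppose that $t_i=\lambda(a_i)-\lambda(a_{i-1})\geq0$ for all $i\in[r]$. Then
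\[
\Omega_{P,A}(\lambda)\ =\ \sum\ \prod_{i=1}^r\Omega_{Q_i}(t_i),\qquad Q_i=I_i\setminus(I_{i-1}\cup{\uparrow}a_i),
\]
where the sum is over the chains of ideals $I_0\subset\cdots\subset I_r=P$ with $I_i\cap A=\{a_0,\ldots,a_i\}$.
\end{prop}

\begin{proof}
Given a lattice point $f$ of $\ord_{P,A}(\lambda)$, put
\[
I_i=\{p\in P\colon f(p)\leq\lambda(a_i)\text{ and }p\not\succeq a_j\text{ for all }j>i\}.
\]
These ideals form a chain of the required kind. The map $f$ equals $\lambda(a_0)$ on $I_0$ and $\lambda(a_i)$ on $I_i\cap{\uparrow}a_i$. On $Q_i$ it takes values among the $t_i$ integers in $(\lambda(a_{i-1}),\lambda(a_i)]$.

Conversely, take such a chain, together with order preserving maps from the $Q_i$ to these sets of integers. The same rules define an extension $f$ of $\lambda$. It is order preserving on each $I_i\setminus I_{i-1}$, where its values lie in $[\lambda(a_{i-1}),\lambda(a_i)]$, and hence on $P$. An element of $I_j\setminus I_{j-1}$ either lies in ${\uparrow}a_j$ or has a value larger than $\lambda(a_{j-1})$. So $f$ gives back the chain we started with.
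\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Each $Q_i$ in Proposition~\ref{prop:product} is convex in $P$ and disjoint from $A$, and so are its connected components. These components are therefore flat shapes. Order polynomials are multiplicative over components, so by Theorem~\ref{thm:flat} every $\Omega_{Q_i}$ has nonnegative coefficients. The same then holds for the polynomial in Proposition~\ref{prop:product}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:three} and~\ref{thm:width}}

For a polynomial $g$, let $Sg$ be the polynomial with $(Sg)(t)=\sum_{j=1}^tg(j)$, and put $B(g)=(Sg)'(0)$. Since $(Sg)(0)=0$, every polynomial $G(j,t)$ satisfies
\begin{equation}\label{eq:B}
\frac{d}{dt}\Big|_{t=0}\ \sum_{j=1}^tG(j,t)\ =\ B\bigl(G(\,\cdot\,,0)\bigr).
\end{equation}
The order polynomial of a chain with $k$ elements is $b_k(j)=\binom{j+k-1}{k}$. We have $Sb_k=b_{k+1}$ and $B(b_k)=1/(k+1)$.

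\subsection{Three dimensions}
If $\ord_Q$ is Ehrhart positive, with Ehrhart polynomial $E(n)=\Omega_Q(n+1)$, then
\begin{equation}\label{eq:small}
|\Omega_Q'(0)|\ =\ |E'(-1)|\ \leq\ E'(1)\ \leq\ |Q|\,E(1)\ \leq\ |Q|\,2^{|Q|}.
\end{equation}
We show that the linear terms of convex subposets of $\Z^3$ grow faster than this.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $Q_{m,a}\subset\Z^3$ consist of the points
\[
v_i=(i,-i,0)\quad(0\leq i\leq m),\qquad w_i=(i+1,-i,0),\quad z_i=(i,-i,1)\quad(0\leq i<m),
\]
and the points $(m+s,-m,0)$ with $1\leq s\leq a$. The only relations are $v_i\prec z_i$, $v_i\prec w_i\succ v_{i+1}$, and those of a chain of $a$ elements above $v_m$. Comparable elements differ in one coordinate only, and all lattice points between them belong to $Q_{m,a}$. So $Q_{m,a}$ is convex.

Let $G_m(j,t)$ count the order preserving maps $Q_{m,0}\to[t]$ that send $v_m$ to $j$. Then $G_0=1$ and
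\[
G_{i+1}(j,t)=\sum_{k=j}^t\sum_{l=1}^k(t+1-l)\,G_i(l,t).
\]
Hence $G_m$ is a polynomial. The specializations $g_i=G_i(\,\cdot\,,0)$ satisfy $g_{i+1}(j)=(S^2\tilde g_i)(j-1)$, where $\tilde g_i(l)=(l-1)g_i(l)$. So $g_m$ has degree $K=3m$ and leading coefficient $\prod_{i=0}^{m-1}\frac1{(3i+2)(3i+3)}$. Writing $g_m=\sum_{k=0}^Kc_kb_k$, we get
\[
c_K\ =\ \prod_{i=0}^{m-1}(3i+1)\ \geq\ m! .
\]

Put $\hat g(p)=\sum_kc_kp^k$. By~\eqref{eq:B},
\[
\Omega_{Q_{m,a}}'(0)\ =\ B(S^ag_m)\ =\ \sum_{k=0}^K\frac{c_k}{a+k+1}\ =\ \int_0^1p^a\,\hat g(p)\,dp .
\]
The shifted Legendre polynomial $\sum_{a=0}^K(-1)^{K-a}\binom Ka\binom{K+a}ap^a$ is orthogonal on $[0,1]$ to all polynomials of smaller degree, and its inner product with $p^K$ is $K!^2/(2K+1)!$. The absolute values of its coefficients sum to at most $8^K$. Pairing it with $\hat g$ gives
\[
m!\ \leq\ c_K\ \leq\ (2K+1)\,4^K\,8^K\max_{0\leq a\leq K}|\Omega'_{Q_{m,a}}(0)| .
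\]
For $a\leq K$ we have $|Q_{m,a}|\leq 2K+1$. If the order polytopes of all these posets were Ehrhart positive, then~\eqref{eq:small} would give $m!\leq2\,(6m+1)^2\,128^{3m}$. This is false for large $m$.
\end{proof}

\subsection{Width two}
For $a,c\geq1$ let $W_{a,c}$ be the following poset. Take two chains $p_1\prec\cdots\prec p_a$ and $q_1\prec\cdots\prec q_a$, and add the single relation $p_1\prec q_a$. Place one element $v$ above all of them, and place two mutually incomparable chains with $c$ elements each above $v$. The result has width two and $2a+2c+1$ elements.

\begin{prop}\label{prop:width}
For $W=W_{a,c}$ we have
\[
(2a+2c+1)!\ \Omega_W'(0)\ =\ \frac{(a+c)!^4}{a!^2\,c!^2}\ -\ (c^2-2a)\,\frac{(2a+c-1)!^2}{(2a)!}.
\]
\end{prop}

\begin{proof}
There are $b_a(j)^2$ order preserving maps from the two lower chains to $[j]$. Exactly $b_{2a}(j)-b_{2a-1}(j)$ of them take a smaller value at $q_a$ than at $p_1$. Summing over the value $j$ at $v$, we obtain
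\[
\Omega_W(t)=\sum_{j=1}^t\bigl(b_a(j)^2-b_{2a}(j)+b_{2a-1}(j)\bigr)\,b_c(t+1-j)^2 .
\]
By~\eqref{eq:B}, $\Omega_W'(0)=H(a,a)-H(2a,0)+H(2a-1,0)$, where $H(k,l)$ is the value of $B$ on the polynomial $b_k(j)\,b_l(j)\,b_c(1-j)^2$.

Every polynomial $g$ satisfies
\[
B(g)\ =\ \frac1{2\pi i}\int_{\operatorname{Re}z=1/2}g(z)\,\frac{\pi^2}{\sin^2\pi z}\,dz .
\]
Indeed, write $g(z)=(Sg)(z)-(Sg)(z-1)$. The kernel has period one, so the integral is the residue of $(Sg)(z)\,\pi^2/\sin^2\pi z$ at $0$, which is $(Sg)'(0)$.

Barnes' first lemma~\cite{Barnes} states that
\[
\frac1{2\pi i}\int\Gamma(k+z)\Gamma(l+z)\Gamma(k'-z)\Gamma(l'-z)\,dz=\frac{\Gamma(k+k')\Gamma(k+l')\Gamma(l+k')\Gamma(l+l')}{\Gamma(k+l+k'+l')}
\]
along a vertical line that has the poles of the first two factors on its left and those of the last two on its right. We apply it with $k'=l'=c+1$, using $b_k(z)=\Gamma(z+k)/(k!\,\Gamma(z))$ and $\pi/\sin\pi z=\Gamma(z)\Gamma(1-z)$. This gives
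\[
H(k,l)\ =\ \frac{(k+c)!^2\,(l+c)!^2}{k!\,l!\,c!^2\,(k+l+2c+1)!}.
\]
The claim follows because $(2a+c)^2-2a(2a+2c+1)=c^2-2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
By Proposition~\ref{prop:width}, the linear term for $W_{a,c}$ is negative if and only if
\[
c^2\binom{a+c}{c}^4\ <\ (c^2-2a)\binom{2a}{a}\binom{2a+c-1}{c-1}^2 .
\]
Take $a=18$ and $c=7$, so that there are $51$ elements. The left side is $49\cdot480700^4<2.7\cdot10^{24}$. The right side is $13\cdot9075135300\cdot5245786^2>3.1\cdot10^{24}$.
\end{proof}

\section{Applications}

\subsection{Plane partitions with entrywise bounds}
Theorem~\ref{thm:marked} allows every cell of a shifted or cylindric plane partition to have its own bounds.

\begin{thm}
Let $Q$ be a flat shape and let $b^-,b^+\colon Q\to\Z$. If the polytope of order preserving maps $f\colon Q\to\R$ with $b^-\leq f\leq b^+$ is nonempty, then it is Ehrhart positive.
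\end{thm}

\begin{proof}
For each $q\in Q$, attach a new element below $q$ marked by $b^-(q)$ and a new element above $q$ marked by $b^+(q)$. The marking is order preserving because the polytope is nonempty. The unmarked part is $Q$, so Theorem~\ref{thm:marked} applies.
\end{proof}

\subsection{Pitman-Stanley polytopes of flat shapes}
The next statement is \cite[Theorem 3.3]{JM} on generalized Pitman-Stanley polytopes in the case where $Q$ is a rectangle and $I_i$ consists of its first $i$ rows.

\begin{thm}
Let $I_1\subseteq\cdots\subseteq I_k=Q$ be ideals of a flat shape $Q$. For $t_1,\ldots,t_k\in\Z_{\geq0}$, the number of order preserving maps $Q\to\Z_{\geq0}$ that are at most $t_1+\cdots+t_i$ on $I_i$ for all $i$ is a polynomial in $t_1,\ldots,t_k$ with nonnegative coefficients.
\end{thm}

\begin{proof}
Add a chain $a_0\prec\cdots\prec a_k$, with $a_0$ below $Q$ and $a_i$ above $I_i$. Mark $a_i$ by $t_1+\cdots+t_i$ and apply Theorem~\ref{thm:marked}.
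\end{proof}

\subsection{Gelfand-Tsetlin polytopes}
The poset of skew Gelfand-Tsetlin patterns has the elements $(i,j)$ with $i\in[k]$ and $0\leq j\leq m+1$, and the relations $(i,j)\prec(i,j+1)\prec(i+1,j)$. The map $(i,j)\mapsto(j+1,2i+j+1)$ identifies it with the shape $\beta/\alpha$ in the strip of width $m+2$, where $\alpha(d)=d+1$ and $\beta(d)=d+2k+1$. This shape meets both walls. By Theorem~\ref{thm:flat}, it satisfies the hypothesis of Theorem~\ref{thm:JM}. Thus \cite[Theorem 3.5]{JM} follows without a separate argument, and it remains valid if any further entries of the pattern are prescribed.

\medskip

Marked chain polytopes have the same lattice point counts as marked order polytopes~\cite{ABS}, so Theorem~\ref{thm:marked} holds for them as well. We note that Theorem~\ref{thm:width} concerns $\Omega_Q(t)$ and not $\Omega_Q(t+1)$. We do not know whether the order polytope of a poset of width two is always Ehrhart positive.

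\end{document}
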